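\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Projective connections on non--K\"ahler manifolds]{Holomorphic normal projective connections on non--K\"ahler manifolds with abundant canonical bundle}
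\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Few compact complex manifolds of dimension $m\ge2$ carry a holomorphic normal projective connection (h.n.p.c.). Kobayashi and Ochiai \cite{KO} found all such surfaces. They also showed that the K\"ahler--Einstein examples are
\begin{enumerate}
\item projective space,
\item the finite \'etale quotients of tori,
\item the quotients of the ball $\B_m$.
\end{enumerate}
Jahnke and Radloff discovered a fourth kind of example in dimension three \cite{JR1}. The main theorem of \cite{JR2} says that any other \emph{projective} manifold with a \emph{flat} h.n.p.c.\ and abundant canonical bundle is, up to a finite \'etale covering, a family of abelian varieties over a Shimura curve reaching the Arakelov bound. Abundance was removed in \cite{JR3}. Biswas and Dumitrescu \cite{BD} treat non--flat connections on projective threefolds and record the higher dimensional case as open.

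Here we drop flatness and projectivity, and we do not assume that $M$ is K\"ahler. We keep the hypothesis that $K_M$ is \emph{abundant}: some multiple is spanned and defines the Iitaka fibration $f:M\to Y$. Projectivity is replaced by a condition along the fibers. Call $f$ \emph{polarized} if $Y$ is covered by open sets $U_a$ with K\"ahler forms $\omega_a$ on $f^{-1}(U_a)$, such that $\omega_a$ and $\omega_b$ are cohomologous on the general fiber over $U_a\cap U_b$. This holds if $M$ is K\"ahler, if $f$ is a principal torus bundle, or if all fibers are curves.

The list of examples becomes much longer. Let
\[N=\Gamma\backslash(\B_{n_1}\times\dots\times\B_{n_k}),\qquad \Gamma\subset SU(1,n_1)\times\dots\times SU(1,n_k),\quad k\ge0,\]
where $\Gamma$ is a torsion free cocompact lattice. Let $V_i$ be the flat bundle of rank $n_i+1$ given by the $i$--th factor, $L_i\subset V_i$ the tautological line bundle and $\eta_i$ its curvature form. A smooth torus fibration $q:M\to N$ has a local system $\Lambda$ of lattices, a bundle $\ft$ of Lie algebras and a Chern class $e(M)\in H^2(N,\Lambda_\R)$. We call it \emph{standard} if the following hold.
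\begin{enumerate}
\item[(S1)] As a real variation of Hodge structure, $\Lambda_\R=\ft_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_k$ with $\Lambda_i\otimes\C=\Hom(V_i,W_i)$ and
\[\ft=\ft_0\oplus\bigoplus\nolimits_i\Hom(L_i,W_i).\]
Here $\ft_0$ and the $W_i$ are unitary flat bundles, and $W_i=0$ if $n_i>1$.
\item[(S2)] The class $e(M)$ lies in $H^2(N,\ft_0)$ and is represented by $\sum_i\eta_i\otimes e_i+\varphi$, where the $e_i$ are flat sections of $\ft_0$ and $\varphi\in H^0(N,\Omega^2_N\otimes\ft_0)$.
\item[(S3)] Either (a) the $e_i$ are linearly independent, or (b) they span $\ft_0$, their sum is zero, and $\rk\ft_0=k-1$.
\end{enumerate}

\begin{theorem}\label{main}
Let $M$ be a compact complex manifold of dimension $m\ge2$ such that $K_M$ is abundant and the Iitaka fibration is polarized. Then $M$ carries a h.n.p.c., flat or not, if and only if a finite \'etale covering of $M$ is a standard torus fibration. Moreover, a standard torus fibration carries
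\begin{enumerate}
\item a holomorphic affine connection if and only if it is of type {\rm(a)},
\item a flat h.n.p.c.\ if and only if $\varphi=0$.
\end{enumerate}
\end{theorem}

The proof is completed in sections~\ref{class} and \ref{ex}. We add some explanations.

If $M$ is K\"ahler, then $e(M)=0$. This leaves type (a) with $k=0$, the tori, and type (b) with $k=1$. The latter are the ball quotients and the families over a curve with $2\deg q_*\Omega^1_{M/N}=(m-1)\deg K_N$. So the classification of \cite{JR2} is the case $k=1$, and it holds without flatness. Abundance for projective manifolds has been announced in \cite{OAI}. We do not use it, but together with \cite{JR2} it shows that every projective $M\not\simeq\PP_m$ with a h.n.p.c.\ satisfies our hypotheses.

Without the K\"ahler condition, every $N$ as above occurs as a base. So do quaternionic Shimura varieties of any dimension, with fibers of maximal variation (Example~\ref{joins}). The first corollary extends the description of properly elliptic surfaces in \cite{IKO,KO}.

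\begin{corollary}\label{ell}
Let $M$ be a compact complex manifold with a h.n.p.c. Assume that $K_M$ is abundant and that all fibers of the Iitaka fibration are curves. Then, up to a finite \'etale covering, $M$ is a principal elliptic bundle over a quotient of a ball or of a product of two balls.
\end{corollary}

\begin{corollary}\label{three}
There is a compact complex threefold which carries a h.n.p.c., but neither a flat h.n.p.c.\ nor a holomorphic affine connection.
\end{corollary}

In particular, Conjecture~4 of \cite{BD} is false; it predicts that a h.n.p.c.\ without a global affine representative is flat. Parallelizable manifolds without a flat h.n.p.c.\ were known (see the introduction of \cite{BD}), but these carry affine connections.

One would like to omit the polarization as well. The theorem then becomes false, even for flat connections (Example~\ref{sharp}), and we obtain no classification in that generality.

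The overall plan, from the Iitaka fibration to the Atiyah class of the base and then to an Arakelov inequality, is that of \cite{JR2}. The steps need different proofs, since we have neither a developing map nor a multisection.

\medskip
\noindent{\bf Notations.} Affine connections are torsion free. For a $1$--form $u$ and an endomorphism $A$ we put $(u\odot A)(X,X')=u(X)AX'+u(X')AX$. A $(1,1)$--form $c$ is also viewed as the $\Omega^1$--valued $(0,1)$--form $\bar Z\mapsto c(\bar Z,\cdot)$. Chern connections are written $D$. We use Hodge theory and the Aubin--Yau theorem on compact orbifolds.

\section{Projective connections}

\subsection{Representatives and the cone}
A h.n.p.c.\ is given by local holomorphic affine connections whose differences have the form $u\odot\id$. This is equivalent to the Atiyah class condition used in \cite{JR2}, see \cite{KO,MM}. By averaging, existence descends along finite \'etale coverings. We use three classical facts.

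(P1) Each $(1,0)$--connection on $K_M$ over an open set is induced by a unique smooth representative. If $c$ is the $(1,1)$--curvature on $K_M$, this representative has $(1,1)$--curvature $-\frac{1}{m+1}c\odot\id$. It is holomorphic if $c=0$.

(P2) The complement $K_M^\times$ of the zero section carries a $\C^*$--invariant holomorphic affine connection with $\nabla\varepsilon=\id$, where $\varepsilon=(m+1)\zeta\partial_\zeta$ for a fiber coordinate $\zeta$. It is flat if the h.n.p.c.\ is flat. This is the Thomas cone \cite[5.2.6]{CS}.

(P3) Let $\cV$ be a bundle of rank $m+1$ with a holomorphic connection $\nabla'$. Let $L\subset\cV$ be a line subbundle whose second fundamental form $T_M\to\Hom(L,\cV/L)$ is bijective. For a local frame $x$ of $L$ define $\nabla$ by $\nabla'_X\nabla'_{X'}x\equiv\nabla'_{\nabla_XX'}x \pmod L$, and remove the torsion. This gives a h.n.p.c. It is flat if $\nabla'$ is flat, and it has a global holomorphic representative if $L$ is trivial.

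\begin{lemma}\label{norat}
If $M$ carries a h.n.p.c.\ and $K_M$ is abundant, then $M$ contains no rational curve.
\end{lemma}
\begin{proof}
Let $\nu:\PP_1\to M$ be non--constant. After composing with a self--map of $\PP_1$ we have $\nu^*K_M=\cO((m+1)d)$ with $d\ge0$. The bundle $\cT=T_{K_M^\times}/\C^*$ is an extension of $T_M$ by $\cO\varepsilon$. By (P2), $\nu^*\cT\otimes\cO(d)$ has a holomorphic connection, so it is trivial. The section $\varepsilon$ forces $d=0$. Then $\nu^*T_M$ is trivial, contradicting $d\nu\ne0$.
\end{proof}

On a compact K\"ahler manifold, a bundle with a holomorphic connection has vanishing real Chern classes \cite{At}. A compact K\"ahler manifold with $c_1=c_2=0$ is a finite \'etale quotient of a torus \cite{Y}. We also need a lemma from \cite[\S2]{JR2}.

\begin{lemma}\label{zeros}
On a torus, a non--zero section of a bundle with a holomorphic connection vanishes nowhere.
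\end{lemma}
\begin{proof}
The bundle is filtered by subbundles with quotients in $\mathrm{Pic}^0$ \cite{Ma}. Take the smallest subbundle containing the section and project to its top quotient.
\end{proof}

\subsection{Families of tori}
A \emph{polarized torus fibration} $q:W\to S$ is a proper holomorphic submersion whose fibers are $g$--dimensional tori, together with a flat family of K\"ahler classes on the fibers. These classes give a Hermitian metric on $\ft\simeq\Lambda_\R$. Put $E=\ft^*$. The differential of the period map is a holomorphic family of symmetric maps $\theta_X:E\to\ft$, $X\in T_S$. Flat sections $\lambda$ of $\Lambda_\R$ are holomorphic sections of $\ft$, and
\begin{equation}\label{hodge}
D_X\lambda=\theta_X\langle\cdot,\lambda\rangle,\qquad R^{\ft}(X,\bar X')=-\theta_X\theta_{X'}^*.
\end{equation}
(For a period matrix $\Omega$ in Siegel space, the metric is $(\mathrm{Im}\,\Omega)^{-1}$ and $\theta=\frac i2d\Omega$.) Hence for each $\nu\in E_s$ there is a flat section of $\Lambda_\C$ whose image in $\ft$ vanishes at $s$ and has derivative $X\mapsto\theta_X\nu$ there.

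A local section of $q$ and a frame of $\ft$ give coordinates $(s,z)$ on $W$. For a holomorphic affine connection $\nabla$ on $W$ and a tangent vector $v=(X,w)$, write the Christoffel form $C(v,v)$ as
\[\big(a(X,X)+2\alpha(w)X+\xi(w,w),\ \ b(X,X)+2\beta(X)w+\gamma(w,w)\big).\]
Here $\xi$ is the second fundamental form of the fibers. It is constant along them, so $\xi\in H^0(S,S^2E\otimes T_S)$. If $\xi=0$, then $\alpha$ and $\gamma$ are holomorphic tensors on $S$ as well: for a section $w$ of $\ft$, the endomorphism $\nabla w$ of $T_W$ induces $\gamma(w)=\gamma(w,\cdot)$ on $q^*\ft$ and $\alpha(w)$ on $q^*T_S$.

\begin{lemma}\label{local}
The connection $\nabla$ is invariant under translation by flat local sections of $\Lambda_\R$. For $X\in T_S$, $w\in\ft$ and $\nu\in E$ we have
\begin{align*}
&\text{\rm(i)}\ \ \xi(\theta_X\nu,w)=0, &&\text{\rm(ii)}\ \ \theta_{\xi(w,w)}=0,\\
&\text{\rm(iii)}\ \ \alpha(\theta_X\nu)X=0, &&\text{\rm(iv)}\ \ \gamma(w,\theta_X\nu)=\theta_{\alpha(w)X}\nu.
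\end{align*}
\end{lemma}
\begin{proof}
Let $S$ be a ball. The compact group $\Lambda_\R/\Lambda$ acts on $W$ by biholomorphisms. The bundle $S^2\Omega^1_W\otimes T_W$ has an invariant filtration whose quotients are pulled back from $S$. So the action on its sections is unipotent, hence trivial. The average of $\nabla$ is invariant, and therefore so is $\nabla$.

For the vector field $\lambda=\lambda(s)\partial_z$ of a flat section of $\Lambda_\C$, invariance reads
\[d^2\lambda(v,v)+(\partial_\lambda C)(v,v)-d\lambda(C(v,v))+2C(d\lambda(v),v)=0.\]
Choose $\lambda$ with $\lambda(s)=0$ and $d\lambda(v)=(0,\theta_X\nu)$. The first component gives (i) and (iii). The terms of degree two and one in $w$ of the second component give (ii) and (iv).
\end{proof}

\section{The Iitaka fibration}
In this section $M$ satisfies the hypotheses of Theorem~\ref{main} and carries a h.n.p.c. A torus fibration over an orbifold is a map locally of the form $W/H\to S/H$, where $W\to S$ is a torus fibration and the finite group $H$ acts freely on $W$.

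\begin{proposition}\label{seifert}
After a finite \'etale covering, $f$ is a polarized torus fibration over a compact orbifold $N$, and $K_N$ is ample.
\end{proposition}

The sections of a spanned multiple of $K_M$ define a volume form $\mu$. The corresponding metric on $K_M$ has curvature $f^*\omega_Y$, where $\omega_Y$ is a positive multiple of a Fubini--Study form. Let $\nabla^\mu$ be the representative given by (P1). It is holomorphic along any manifold which maps into a fiber of $f$.

Let $Y^\circ$ be the complement of a hypersurface section $\{\sigma=0\}$ containing the singular points of $Y$ and the critical values of $f$. A fiber over $Y^\circ$ is K\"ahler, its normal bundle is trivial, and $T_M$ has a holomorphic connection along it. So it is an \'etale quotient of a $g$--dimensional torus. Over a ball in $Y^\circ$, the translation subgroup of the fundamental group of the fiber defines a covering by a polarized torus fibration. By (P1), Lemma~\ref{local} applies to this covering. We denote the maps from its fibers by $\phi_y:T_y\to M$.

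Glue the $\omega_a$ to a Hermitian form $\omega$ by a partition of unity on $Y$. On the fibers over $Y^\circ$, $\omega$ is closed and represents the polarization. Hence the volume of these fibers and the energy of $\phi_y$ do not depend on $y$.

\begin{lemma}\label{geod}
The fibers over $Y^\circ$ are totally geodesic.
\end{lemma}
\begin{proof}
We first bound $d\phi_y$ on the set of $y$ for which the flat torus $T_y$ has injectivity radius at least $r>0$. By Crofton's formula for the closed form $\phi_y^*\omega$, the mean area of the linear discs of radius $r$ centered at any given point is at most a constant $C(r)$. If $d\phi_y$ were unbounded, Brody rescaling at the maxima of $|d\phi_y|$ would give a non--constant map $\C^g\to M$ for which the lines through $0$ have mean area at most $C(r)$. Some line would have finite positive area. By Bishop's theorem it would extend to a rational curve, contradicting Lemma~\ref{norat}. Cauchy's estimates now bound the second derivatives too.

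We have $\xi(w,w')=df(\nabla^\mu_w\,d\phi_y(w'))$. So for these $y$ and every function $\chi$ on $Y^\circ$,
\begin{equation}\label{bound}
|d\chi(\xi)|(y)\le C'(r)\,|d(\chi\circ f)|_\omega\qquad\text{at each point of }f^{-1}(y).
\end{equation}

Next we integrate by parts; the integrands do not depend on the local torus coverings. Write $f_*\mu=e^\psi|ds|^2$ and $\xi=\sum\xi^j\partial_j$ with $\xi^j\in S^2E$. Up to a constant, the covolume of the lattice is the squared norm of the frame $dz_1\wedge\dots\wedge dz_g$ of $\det E$. Hence
\[\psi_{j\bar l}=(\omega_Y)_{j\bar l}-\langle\theta_j,\theta_l\rangle.\]
Put $\delta=e^{-\psi}\sum_jD_j(e^\psi\xi^j)$. By Lemma~\ref{local}(ii), $\sum_j\theta_j\otimes\xi^j=0$. So by \eqref{hodge} all terms containing $\theta$ drop out of $\bar\partial\delta$, and
$\partial_{\bar l}\delta=\sum_j(\omega_Y)_{j\bar l}\xi^j$. For real $\chi$ with compact support this gives
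\[\int\chi^2|\xi|^2_{\omega_Y}f_*\mu=-\int\big(\chi^2|\delta|^2+2\chi\langle\delta,d\chi(\xi)\rangle\big)f_*\mu\le\int|d\chi(\xi)|^2f_*\mu.\]

Let $\vartheta(y)=\sum_{\lambda\in\Lambda_y}e^{-|\lambda|^2}$. By \eqref{hodge} and (ii), $d\vartheta(\xi)=0$. An upper bound for $\vartheta$ gives a lower bound for the injectivity radius. Normalize $|\sigma|<1/3$. Since $\log(-\log|f^*\sigma|)$ has square integrable gradient on $M$, there are cut--off functions $\chi_j\nearrow1$ on $Y^\circ$ with $\int_M|d(\chi_j\circ f)|^2\mu\to0$. Take $\chi=\chi_j\cdot\rho(\vartheta)$ with $\rho\in C_c^\infty(\R)$. By \eqref{bound} the right hand side above tends to $0$. Thus $\rho(\vartheta)\xi=0$ for every $\rho$.
\end{proof}

\begin{lemma}\label{fol}
After a finite \'etale covering, $f=\bar f\circ q$, where $q:M\to N$ is a polarized torus fibration over a compact orbifold and $\bar f:N\to Y$ is bimeromorphic.
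\end{lemma}
\begin{proof}
Take the closure of the set of tangent spaces to general fibers in the Grassmann bundle of $g$--planes in $T_M$, and let $G$ be its normalization. The map $G\to M$ is bimeromorphic. The equations for a totally geodesic graph express its second derivatives holomorphically through its $1$--jet. They define a distribution of rank $g$ on the Grassmann bundle, which projects injectively to $T_M$. By Lemma~\ref{geod} it is tangent to the closure and integrable on it. So $G$ is foliated, with charts $(\text{ball in }\C^g)\times S$ and $S$ normal.

The general leaves have bounded volume. In a finite atlas they therefore consist of a bounded number of plaques. They are dense, so the same bound holds for all leaves, and all leaves are compact. The bound also applies to the order of the holonomy groups, because distinct germs of automorphisms of $S$ differ at general points. By Reeb stability, a saturated neighborhood of any leaf has a finite \'etale covering $W$ with a smooth proper map $W\to S$ whose fibers cover the leaves.

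The fibers of $W\to S$ are immersed in fibers of $f$ and are totally geodesic. So they are K\"ahler and carry holomorphic affine connections. After a further covering they are tori, and their normal bundles in $M$ carry holomorphic connections.

Suppose that $W\to M$ contracts a germ of a curve. This curve is not contained in a fiber of $W\to S$. We get a one--parameter family of immersed tori through a fixed point. The normal component of its velocity has a zero on each torus, so it vanishes by Lemma~\ref{zeros}. Then all these tori have the same image, which is impossible since $W\to G$ has finite fibers. Hence $G\to M$ is finite, and so it is an isomorphism. Let $N$ be the leaf space, an orbifold.

The translation lattices of the holonomy coverings of the leaves form a local system on $M$. Pass to a finite \'etale covering on which it is trivial modulo $3$. A finite subgroup of $GL_{2g}(\Z)$ injects modulo $3$, so the holonomy coverings of the leaves are now tori.
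\end{proof}

\begin{lemma}\label{finite}
The map $\bar f$ is finite.
\end{lemma}
\begin{proof}
The proof adapts an argument of Blanchard \cite{Bl} and the algebraicity argument of Bogomolov and McQuillan \cite{BM}. Suppose $\dim\bar f^{-1}(y)>0$, and let $U$ be a small neighborhood of $y$. On $f^{-1}(U)$ there are a holomorphic affine connection $\nabla$ and a K\"ahler form $\omega'$. Average $\omega'$ over the translations.

For horizontal lifts $\tilde X,\tilde X'$, taken orthogonal to the fibers, and a flat section $\lambda$ of $\Lambda_\R$ we have $0=d\omega'(\tilde X,\tilde X',\lambda)=-\omega'([\tilde X,\tilde X'],\lambda)$. So the horizontal distribution is integrable. Its leaves are local holomorphic sections, permuted transitively by the translations. By Lemma~\ref{local}, $dq(\nabla_{\tilde X}\tilde X')$ does not depend on the leaf. It defines a holomorphic affine connection on the orbifold $\bar f^{-1}(U)$.

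Since $N$ is Moishezon, there is a non--constant orbifold map $u:B\to N$ from a compact Riemann surface into $\bar f^{-1}(y)$. The bundle $u^*\Omega^1_N$ has a connection, so it has degree $0$. We claim that it is nef.

If not, then after a finite covering of $B$ there is a line subbundle $\ell\subset u^*T_N$ of positive degree. The exponential map sends a connected neighborhood $O$ of the zero section of $\ell$ to $N$. Holomorphic functions on $O$ are constant, so the image lies in $\bar f^{-1}(y)$. Meromorphic functions on $O$ are rational: the complement of the zero section in $\PP(\ell\oplus\cO)$ is a modification of an affine cone, and the Hartogs--Levi theorem applies. The Zariski closure of the image of $O$ is Moishezon. Hence a general geodesic $t\mapsto\exp(tv)$, $v\in\ell$, extends to a map $\PP_1\to\bar f^{-1}(y)$.

In an orbifold chart at $t=\infty$ this geodesic is a Puiseux series $s_\infty+s_1t^{-b}+\cdots$ with $s_1\neq0$ and $b>0$. It satisfies $s''+C(s',s')=0$ by analytic continuation. But $s''$ has exact order $t^{-b-2}$, while $C(s',s')=O(t^{-2b-2})$. This proves the claim.

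It follows that non--zero sections of $u^*S^j\Omega^1_N$ vanish nowhere. Apply this to the leading term along $u(B)$ of a function in $\cO_{Y,y}$. Its order, measured in orbifold charts, is the same at all points of $u(B)$. Then the same holds for every rational function on $Y$. This is absurd, since the orbifold blow--ups of two different points give different prime divisors, hence different valuations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seifert}]
By Lemmas~\ref{fol} and \ref{finite}, $Y$ is the underlying space of $N$. As $K_M=q^*(K_N\otimes\det E)$, the bundle $K_N\otimes\det E$ is ample. By \cite{Y} its class contains a K\"ahler metric with
\[\mathrm{Ric}(X,\bar X)=-|X|^2+|\theta_X|^2.\]
Let $x$ be the maximum of $|\theta_X|^2$ over unit vectors, attained at $X$, and suppose $x>0$. Put $P=\sum_a\theta_a\theta_a^*$ for a unitary frame. Extend $X$ by radial parallel transport. The Bochner formula for the holomorphic section $\theta$ of $\Omega^1_N\otimes S^2\ft$ gives, at the maximum,
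\[0\ge\Delta|\theta_X|^2\ge(x-1)x+2\tr(\theta_X^*P\theta_X).\]
The last term is positive because $P\ge\theta_X\theta_X^*$. So $x<1$, and the Ricci curvature is negative.
\end{proof}

\section{Torus fibrations}\label{tori}
Let $q:M\to N$ be a polarized torus fibration over a compact orbifold with $K_N$ ample. Give $N$ the K\"ahler--Einstein metric with Ricci curvature $-1$. Let $\ft'\subset\ft$ be the smallest parallel subbundle containing the images of all $\theta_X$, and let $\ft_0$ be its orthogonal complement. By \eqref{hodge}, $\ft_0$ is unitary flat and is a direct summand of the local system $\Lambda_\R$.

Choose local sections of $q$ and lift their differences to holomorphic sections $\sigma_{ab}$ of $\ft$. The coboundary of $(\sigma_{ab})$ has values in $\Lambda$ and defines $e(M)$. Let $z_0$ be the $\ft_0$--component of the fiber coordinate. A partition of unity on $N$ glues the local forms $dz_0$ to a $\ft_0$--valued $(1,0)$--form $\Phi$ on $M$. After adding a form from $N$ we have
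\begin{equation}\label{Phi}
d\Phi=q^*(c+\varphi),
\end{equation}
with $c$ harmonic of type $(1,1)$ and $\varphi$ holomorphic of type $(2,0)$. We fix the sign of $e(M)$ so that $[c+\varphi]$ is its $\ft_0$--component.

\begin{proposition}\label{affine}
Let $\nabla$ be a holomorphic affine connection on $M$. After a finite orbifold covering of $N$, the fibration is standard of type {\rm(a)}. Moreover $\xi=0$, and there are flat linear forms $\alpha_i$ on $\ft_0=\ft/\ft'$ with
\[\alpha(w)=\sum\nolimits_i\alpha_i(w)\pi_i,\qquad\alpha_i(e_j)=\delta_{ij},\]
where $\pi_i$ projects $T_N$ onto the tangent bundle $T_i$ of the $i$--th ball. If $\nabla$ is flat, then $\varphi=0$.
\end{proposition}

For a holomorphic section $\sigma$ of a Hermitian bundle with mean curvature $K$ we use Bochner's formula $\int|D\sigma|^2=\int\langle K\sigma,\sigma\rangle$. The mean curvature of $T_N$ is $-1$. That of $\ft$ is $-P$, where $P=\sum_a\theta_a\theta_a^*$.

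\begin{lemma}\label{boch}
Let $\sigma$ be a holomorphic multilinear form on $\ft$ with values in a bundle of mean curvature $K\le0$. Assume that $\sigma$ vanishes whenever an argument has the form $\theta_X\nu$. Then $\sigma$ is parallel and vanishes whenever an argument lies in $\ft'$. If $K<0$, then $\sigma=0$.
\end{lemma}
\begin{proof}
The curvature of each factor $E$ acts by inserting $P$ into one argument, and this gives zero. Now apply Bochner's formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{affine}]
\emph{Step 1. The tensors $\xi$ and $\alpha$.} Lemmas~\ref{local}(i) and \ref{boch} give $\xi=0$. For $\nu_1,\nu_2,\nu_3\in E$ consider
\[\tau=\nu_3\big(\gamma(\theta_X\nu_1,\theta_{X'}\nu_2)\big).\]
By (iv) and the symmetry of $\theta$ and $\gamma$, it is symmetric in $\nu_2,\nu_3$ and in $\nu_1,\nu_3$. So it is symmetric in $\nu_1,\nu_2$, and hence in $X,X'$. By (iii) and (iv) it vanishes for $X=X'$. Thus $\tau=0$. By (iv) this says that $\alpha(\theta_X\nu)X'$ lies in $\ker\theta\subset T_N$. By (iii) this expression is alternating in $X,X'$, so it vanishes if $X$ or $X'$ lies in $\ker\theta$.

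The monodromy group is discrete, so the period map goes from $N$ to an analytic quotient of Siegel space. A general fiber $Z$ is a compact suborbifold with $T_Z=\ker\theta$ and trivial normal bundle. Thus $K_Z$ is ample, and $E|_Z$ is unitary flat. On $Z$, the tensor $\alpha(\theta_X\nu)X'$ is therefore a vector field with unitary flat coefficients. It vanishes by Bochner's formula for a K\"ahler--Einstein metric on $Z$. Hence $\alpha(\theta_X\nu)=0$ on $N$. By Lemma~\ref{boch}, $\alpha$ is parallel and vanishes on $\ft'$.

After a finite covering, the local de Rham decomposition $T_N=\bigoplus T_i$ is global. There is no flat factor, so the $T_i$ are irreducible and pairwise non--isomorphic under the holonomy algebra. Schur's lemma gives $\alpha=\sum\alpha_i\pi_i$ with $\alpha_i$ flat.

\emph{Step 2. The base.} Put $\Phi_i=\alpha_i(\Phi)$ and $c_i=\alpha_i(c)$. For lifts $\tilde X,\tilde X'$ of holomorphic vector fields $X,X'$, the expression
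\[dq(\nabla_{\tilde X}\tilde X')-\sum\nolimits_i\big(\Phi_i(\tilde X)\pi_iX'+\Phi_i(\tilde X')\pi_iX\big)\]
does not depend on the lifts and is holomorphic along the fibers. It defines a smooth torsion free $(1,0)$--connection on $N$ with $(1,1)$--curvature $-\sum c_i\odot\pi_i$.

This form and the curvature $R$ of the metric represent the same class in $H^1(N,S^2\Omega_N^1\otimes T_N)$. Both are harmonic: the first since the $\pi_i$ are parallel, the second by the Bianchi identity and the Einstein condition. Hence
\[R=-\sum\nolimits_i c_i\odot\pi_i.\]
The mixed components of $R$ vanish, so $c_i(\bar Z,T_j)=0$ for $j\ne i$. Taking the trace on $T_i$ gives $c_i(X,\bar X)=|\pi_iX|^2/(n_i+1)$, where $n_i=\rk T_i$. So each factor has constant negative holomorphic sectional curvature.

A compact locally symmetric orbifold is a quotient of its model space. By Selberg's lemma we may therefore assume that $N$ is as in the introduction. Then $c_i=\eta_i$. Put
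\[e_i=\tfrac{n_i+1}{n_i}\sum\nolimits_a c(X_a,\bar X_a),\]
where $(X_a)$ is a unitary frame of $T_i$. Contraction with a parallel form preserves harmonicity, so $e_i$ is flat. We have $\alpha_i(e_j)=\delta_{ij}$, so the $e_i$ are linearly independent.

\emph{Step 3. Condition {\rm(S1)}.} Let $\ft_i$ be the smallest parallel subbundle containing the images of the $\theta_X$ with $X\in T_i$. Put $A=\gamma(e_i)$. By (iv), $A\theta_X=\theta_{\pi_iX}$. In a unitary frame adapted to the $T_j$, Bochner's formula reads
\[\int|DA|^2=\sum\nolimits_a\int\big(|A\theta_a|^2-|A^*\theta_a|^2\big).\]
As $A\theta_a$ is $\theta_a$ or $0$, each term is $\le0$ by Cauchy--Schwarz. So $A$ is parallel and $A^*\theta_a=A\theta_a$. Thus $A$ and $A^*$ act on $\ft_j$, $j\ge1$, as $\delta_{ij}$. It follows that $\ft=\ft_0\oplus\dots\oplus\ft_k$ is an orthogonal sum preserved by $A$. Let $p_j$ be the projections and $r_i=\rk\ft_i$. By \eqref{hodge}, $\ft_i$ underlies a real subvariation $\Lambda_i$.

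By (iv), Lemma~\ref{boch} applies to the form $p_i\gamma(w,p_iw')-\alpha_i(w)p_iw'$. This gives
\begin{equation}\label{scalar}
p_i\gamma(w)|_{\ft_i}=\alpha_i(w)\,\id\qquad(w\in\ft).
\end{equation}
As $\alpha(\ft_i)=0$, derivatives of sections of $q^*\ft_i$ are vertical. So $p_i\nabla$ is a holomorphic connection on $q^*\ft_i$. By \eqref{scalar}, $p_i\nabla-\Phi_i$ descends to $N$, with $(1,1)$--curvature $-\eta_i\,\id$. Hence $c_1(\ft_i)=-r_ic_1(L_i)$.

We now use an Arakelov inequality, in the spirit of \cite{VZ2}. Let $P_i=P|_{\ft_i}$ and $x=n_i/(n_i+1)$, and normalize the total measure to $1$. We have just shown $\int\tr P_i=r_ix$. Bochner's formula for the section $\theta\circ\pi_i$ of $\Omega^1_N\otimes S^2\ft_i$ and Cauchy--Schwarz give
\[0\le\int|D(\theta\circ\pi_i)|^2=\int(\tr P_i-2\tr P_i^2)\le r_ix(1-2x).\]
If $r_i>0$, this forces $n_i=1$ and $P_i=\frac12$, and $\theta:T_i\otimes\ft_i^*\to\ft_i$ is a parallel isomorphism. Then $W_i=\ft_i\otimes L_i$ is unitary flat. The Hodge bundles, their metrics and $\theta$ are those of $\Hom(V_i,W_i)$. By \eqref{hodge} they determine the flat connection. This proves (S1).

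\emph{Step 4. The $\ft_0$--component of $e(M)$.} By (iv) and Lemma~\ref{boch}, $\gamma_0=p_0\gamma$ is parallel and factors through $\ft_0\times\ft_0$. For a flat local section $w$ of $\ft_0$, the form $\Phi\circ\nabla w-\gamma_0(w,\Phi)$ vanishes on vertical vectors and descends to $N$. It is linear in $w$, so it defines a global $(1,0)$--form with values in $\End\ft_0$. Its $\bar\partial$ is $c(\bar Z,\alpha(w)X)-\gamma_0(w,c(\bar Z,X))$. This is harmonic and exact, so
\[\gamma_0(w,c(\bar Z,X))=c(\bar Z,\alpha(w)X).\]
The trace over $T_i$ yields
\begin{equation}\label{idem}
\gamma_0(w,e_i)=\alpha_i(w)e_i.
\end{equation}
The two identities give $c(\bar Z,\pi_iX)=\gamma_0(e_i,c(\bar Z,X))=\eta_i(\bar Z,X)e_i$. Hence $c=\sum\eta_i\otimes e_i$.

\emph{Step 5. The $\Lambda_i$--component of $e(M)$.} Regard $\Lambda_i$ as a variation of weight one. By Deligne's theorem \cite[\S2]{Z}, $H^2(N,\Lambda_i)$ is a pure real Hodge structure of weight three. So a real class in $F^2$ is zero. The subspace $F^2$ is the kernel of the map to the second hypercohomology of
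\[\Lambda_i\otimes\cO\longrightarrow\Omega^1_N\otimes\ft_i.\]
Let $\cF=\bigoplus_{j\ne i}T_j$. Dividing by the acyclic subcomplex $\ft_i^*\to T_i^*\otimes\ft_i$ leaves the complex $d_\cF:\ft_i\to\cF^*\otimes\ft_i$, where $d_\cF$ kills flat sections. So it suffices to show that $(d_\cF\sigma_{ab})$ is a coboundary of holomorphic sections.

Let $z_a$ be the $\ft_i$--component of the fiber coordinate in the chart $a$. Then $d_\cF z_a$ is a single valued holomorphic map $dq^{-1}(\cF)\to q^*\ft_i$, equal to $p_i$ on vertical vectors. Since $\alpha(e_i)\cF=0$, the endomorphism $\nabla e_i$ maps $dq^{-1}(\cF)$ to vertical vectors. So $p_i\circ\nabla e_i$ is a global map with the same properties. The differences $d_\cF z_a-p_i\circ\nabla e_i$ descend to $N$, and their coboundary is $\pm(d_\cF\sigma_{ab})$. This proves (S2).

\emph{Step 6. The flat case.} Flat local sections $w$ of $\Lambda_\R$ are commuting vector fields preserving $\nabla$. If $\nabla$ is flat, the endomorphisms $\nabla w$ are therefore parallel and commute. Let $\cT_i$ be the generalized eigenbundle of $\nabla e_i$ for the eigenvalue $1$. It is parallel and translation invariant. It is filtered with quotients $\ft_i$, $\C e_i$ and $T_i$, and by \eqref{scalar} and \eqref{idem}, $\nabla w$ acts on each of them as $\alpha_i(w)$.

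Put $N_i=n_i+r_i+1$. Subtract $N_i\Phi_i$ from the flat connection on $\det\cT_i=q^*(\det\ft_i\otimes\det T_i)$. The result descends to $N$ and has curvature $-N_i(\eta_i+\alpha_i(\varphi))$. The Chern class of a holomorphic line bundle has type $(1,1)$, so $\alpha_i(\varphi)=0$.

Let $\fn=\ft_0\cap\bigcap\ker\alpha_i$, so that $T_M=q^*\fn\oplus\bigoplus\cT_i$. The projection onto $q^*\fn$ is a translation invariant $1$--form with integrable kernel, so it is closed. It differs from the $\fn$--component of $\Phi$ by a form on $N$. Hence the $\fn$--component of $\varphi$ is exact, and $\varphi=0$.
\end{proof}

\section{Classification}\label{class}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ carry a h.n.p.c. By Proposition~\ref{seifert} we may assume that we are in the setting of section~\ref{tori}. Put $H=K_N\otimes\det E$ and
\[\hat M=K_M^\times/2^{\Z}=M\times_N(H^\times/2^\Z).\]
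This is again a polarized torus fibration over $N$, with $\hat\ft_0=\ft_0\oplus\C\varepsilon$. By (P2) it carries a holomorphic affine connection with $\nabla\varepsilon=\id$. Apply Proposition~\ref{affine} to $\hat M$. The covering of $N$ needed there induces a finite \'etale covering of $M$. Projecting along $\varepsilon$ gives (S1) and (S2) for $M$.

The $\varepsilon$--component of $e(\hat M)$ is $\frac1{m+1}$ times the curvature class of $H$. That class is $\sum N_i[\eta_i]$, with $N_i=n_i+r_i+1$. Therefore
\[\hat\varphi=\varphi,\qquad\hat e_i=e_i+\tfrac{N_i}{m+1}\varepsilon,\qquad\alpha_j(\hat e_i)=\delta_{ij},\qquad\alpha_j(\varepsilon)=1.\]
Suppose that $\sum a_ie_i=0$ is a non--trivial relation. Then $\sum a_i\hat e_i=b\varepsilon$ with $b=\sum a_iN_i/(m+1)$. Applying $\alpha_j$ gives $a_j=b$ for all $j$. So $\sum e_i=0$ is the only relation, and $\sum N_i=m+1$. As $m=\sum(n_i+r_i)+\rk\ft_0$, this means $\rk\ft_0=k-1$. We have proved (S3).

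The $e_i$ and $\varphi$ of a standard fibration are determined by $e(M)$. If $M$ carries a holomorphic affine connection, Proposition~\ref{affine} applied to $M$ gives type (a). If the h.n.p.c.\ is flat, so is the connection on $\hat M$, and $\varphi=0$. The converse statements are Proposition~\ref{exist} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ell}]
Choose a germ of a hypersurface transversal to each component of a fiber. Over a small open set of $Y$ their sum is a relatively ample divisor. Scale the resulting local K\"ahler forms to have area $1$ on the general fiber. This shows that $f$ is polarized. After the covering of Theorem~\ref{main}, the $j$--invariant is holomorphic on $N$, hence constant. So $\ft=\ft_0$ has rank one, and (S3) gives $k=1$ or $k=2$. The flat section $e_1\ne0$ shows that the monodromy is trivial.
\end{proof}

\section{Non--K\"ahler examples}\label{ex}

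\subsection{Construction of the connection}
Let $q:M\to N$ be standard. Then $K_N\otimes\det E$ is ample, so $K_M$ is abundant and $q$ is the Iitaka fibration. The variation in (S1) has a real polarization. Over a ball in $N$ it defines a closed semipositive $(1,1)$--form, which becomes K\"ahler after adding a form from the base. So $M$ satisfies the hypotheses of Theorem~\ref{main}.

\begin{proposition}\label{exist}
A standard torus fibration carries a h.n.p.c. It can be chosen to come from a holomorphic affine connection in type {\rm(a)}, and to be flat if $\varphi=0$.
\end{proposition}
\begin{proof}
Put $\ft_i=\Hom(L_i,W_i)$. The $\Lambda_i$--component of $e(M)$ is zero. So $(p_i\sigma_{ab})$ is the sum of a flat cochain and a holomorphic cocycle. The map $H^1(N,\Lambda_i\otimes\C)\to H^1(N,\ft_i)$ is onto, because the Hodge spectral sequence degenerates \cite[\S2]{Z}. After changing the local sections, any two branches of the fiber coordinate $z_i\in\Hom(L_i,W_i)$ therefore differ by a unique flat $\lambda\in\Hom(V_i,W_i)$.

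Glue local copies of $V_i\oplus W_i$ by $(x,w)\mapsto(x,w+\lambda x)$. This gives a flat bundle $\tilde V_i$ on $M$, and $x\mapsto(x,z_i(x))$ embeds $q^*L_i$ in it. The second fundamental form of this embedding vanishes on $v$ only if $\pi_i\,dq(v)=0$. On vertical vectors it equals $p_i$.

In type (a) let $\fn$ be a flat complement to the span of the $e_i$. By \eqref{Phi} the component $\Phi_\fn$ is holomorphic. Add an index $0$: put $\tilde V_0=\cO\oplus q^*\fn$, with connection $(x,w)\mapsto(dx,dw+x\Phi_\fn)$, and let $L_0=\cO$ be the first summand. Here the second fundamental form is $\Phi_\fn$.

Put $o=0$ in type (a) and $o=1$ in type (b). By (S3) there are flat linear forms $\alpha_i$ on $\ft_0$ with $\alpha_i(e_j)=\delta_{ij}-\delta_{oj}$, and we take $\alpha_o=0$. On $Q_i=q^*(L_o\otimes L_i^{-1})$ consider the connection $D+\alpha_i(\Phi)$. By \eqref{Phi} its curvature is $\alpha_i(\varphi)$, so it is holomorphic. We obtain a holomorphic connection $\nabla'$ on
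\[\cV=\bigoplus\nolimits_i\tilde V_i\otimes Q_i,\]
which is flat if $\varphi=0$. In both types $\cV$ has rank $m+1$. Embed $L=q^*L_o$ diagonally, and let $x=(x_i)$ be a local frame of $L$ pulled back from $N$.

Suppose $\nabla'_vx\in L$. Then all the second fundamental forms above vanish on $v$. So $v$ is vertical and lies in the span of the $e_j$. For such $v$ we have $\nabla'_vx=(\alpha_i(v)x_i)$. Hence $\alpha_i(v)=\alpha_o(v)=0$ for all $i$, and $v=0$. Now apply (P3).
\end{proof}

\subsection{Examples}
\begin{example}\label{joins}
1.) Let $N$ be any quotient as in the introduction, with $k\ge1$. Then $(L_1^\times\times_N\dots\times_NL_k^\times)/\C^*$ is a principal $(\C^*)^{k-1}$--bundle. Divide it by a cocompact lattice in the structure group. The result is standard of type (b) with $\varphi=0$; the $e_i$ are the images of the unit vectors in $\C^k/\C(1,\dots,1)$. The construction resembles that of Calabi and Eckmann, compare \cite{ST}. The fiber product of the $L_i^\times/2^\Z$ is standard of type (a).

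2.) Take a totally indefinite division quaternion algebra over a totally real field of degree $k$. Let $\Gamma$ be torsion free and of finite index in the norm one units of an order. Then $N$ is a compact Shimura variety of dimension $k$, with all $n_i=1$. Its modular family of abelian $2k$--folds \cite{Sh} has a section and satisfies (S1) with $\rk W_i=2$. The fiber product with the first bundle of 1.) is standard of type (b) and has dimension $4k-1$. For $k=1$ this is the threefold of \cite{JR1}.
\end{example}

\begin{proof}[Proof of Corollary~\ref{three}]
Let $B$ be a curve of genus at least $2$ with a non--constant map to $\C/\Z[i]$. Put $N=B\times B$, and let $\varphi\neq0$ be the pull back of $dz_1\wedge dz_2$. Its periods lie in $\Z[i]$. The class
\[c_1(L_1)-c_1(L_2)+[\varphi]\in H^2(N,\Z[i])\]
maps to zero in $H^2(N,\cO)$. So it is the Chern class of a holomorphic principal $\C/\Z[i]$--bundle $M$. This threefold is standard of type (b) with $\varphi\ne0$, and Theorem~\ref{main} applies.
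\end{proof}

The last example, which is probably folklore, shows that the polarization cannot be omitted.

\begin{example}\label{sharp}
Let $\Omega\subset\PP(M_{4\times2}(\C))=\PP_7$ consist of the matrices whose columns span a positive plane in $\C^{2,2}$. It is a principal $PGL_2(\C)$--bundle over the symmetric domain $\mathcal D$ of $SU(2,2)$. Choose torsion free cocompact lattices $\Gamma\subset SU(2,2)$ and $\Gamma'\subset PGL_2(\C)$. Then $M=\Gamma\backslash\Omega/\Gamma'$ is compact and has a flat h.n.p.c. The vertical tangent bundle of $M\to\Gamma\backslash\mathcal D$ has trivial determinant. So $K_M$ is abundant and this map is the Iitaka fibration. But $\mathcal D$ is irreducible of rank two, so it is not a product of balls.
\end{example}

\end{document}
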